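\documentclass{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\be}{\mathbb{E}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Super Weil-Petersson random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The super Weil-Petersson volumes are integrals of a top degree form on the moduli space of spin curves, constructed by Norbury. We prove that this form is positive, so that it defines a model of random hyperbolic surfaces, and we study closed random surfaces of large genus $g$. They converge locally to the hyperbolic plane. With probability exponentially close to one, any cut into two pieces each having at least a third of the area has length at least a constant times $g$, and two thirds of the surface forms an expander. The main estimate is an explicit exponential bound for the density with respect to the Weil-Petersson measure. At small scales the two models differ. The probability of a geodesic shorter than $\epsilon$ is linear in $\epsilon$, with coefficient given by the super volume with two Ramond points.
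\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Weil-Petersson form $\omega=\sum d\ell_i\wedge d\tau_i$ gives the moduli space $\modm_{g,n}$ a finite volume $V_{g,n}$, and hence a probability measure. Mirzakhani first calculated the volumes \cite{MirSim} and then used them to describe a random surface of large genus \cite{MirGro}. Such a surface has large injectivity radius at most of its points (see also \cite{Mon}), its Cheeger constant is bounded below, and it contains a geodesic shorter than $\epsilon$ with probability of order $\epsilon^2$. This paper takes the step from volumes to random surfaces for the super Weil-Petersson measure.

We recall the measure from \cite{NorEnu,NorSup}. Let $\modm^\spin_{g,\sigma}$ be the moduli space of genus $g$ spin curves with $n$ marked points, where $\sigma\in\{0,1\}^n$ takes the value $1$ at Neveu-Schwarz points and $0$ at Ramond points. A point of it is a hyperbolic surface $X$ with $n$ cusps together with a square root $\theta$ of its canonical bundle. The square integrable holomorphic sections of $\theta^3$, or $3/2$ differentials, form a holomorphic vector bundle $F\to\modm^\spin_{g,\sigma}$, which is written $E^\vee_{g,\sigma}$ in \cite{NorSup}. Its rank and the dimension of its base are
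\[ r=2g-2+\tfrac12(n+|\sigma|),\qquad N=3g-3+n.\]
The $L^2$ norm defines a Hermitian metric on $F$, whose Euler form is the top Chern form $c_r(F)$. The {\em super Weil-Petersson measure} $\mu$, its density $\rho$ and the super volume are defined by
\begin{equation}\label{defmu}
\mu=c_r(F)\wedge\frac{\omega^{N-r}}{(N-r)!}=\rho(X,\theta)\frac{\omega^N}{N!},\qquad
\widehat V_{g,\sigma}=2^{g-1+\frac12(n+|\sigma|)}\int_{\modm^\spin_{g,\sigma}}\mu .
\end{equation}
An integral over $\modm^\spin_{g,\sigma}$ is half the integral over $\modm_{g,n}$ of a sum over $2^{2g}$ spin structures. We exclude the case $g=0$, $\sigma=(1,\dots,1)$, in which $r>N$ and $\mu=0$.

Much is known about the total measure. The super volumes satisfy the recursion of Stanford and Witten \cite{SWi}. This was proven for Neveu-Schwarz points in \cite{NorEnu}, with Ramond points in special cases in \cite{NorSup}, and in general by Alexandrov and Norbury \cite{ANo}. Their large genus asymptotics in the Neveu-Schwarz case were found by Huang \cite{Hua} and by Huang, Liu and Xu \cite{HLX}. See \cite{NorSpi} for a survey. These results concern intersection numbers, and they do not say where in the moduli space the measure lies, or even that it is positive. Let $\bar F$ be the extension of $F$ to stable spin curves given in \cite{NorSup}.

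\begin{theorem}\label{th:pos}
The density $\rho$ is strictly positive at every point of $\modm^\spin_{g,\sigma}$. The measure $\mu$ is finite, and
\begin{equation}\label{total}
\int_{\modm^\spin_{g,\sigma}}\mu=\int_{\overline\modm^\spin_{g,\sigma}}c_r(\bar F)\exp(2\pi^2\kappa_1).
\end{equation}
\end{theorem}

For closed surfaces, positivity can be obtained by combining the work of Berndtsson \cite{BerCur,BerStr} and Schumacher \cite{Sch} on the curvature of direct images with that of Finski \cite{Fin} on Chern forms of Nakano positive bundles. We allow cusps, and we express $\rho$ as the expected determinant of a Gaussian matrix, which is the form needed for estimates. An algebraic counterpart, that $\bar F$ is nef, is proven in \cite{HLXZ}. The identity \eqref{total} is stated in \cite{NorEnu,NorSup}, where it is deduced from a smooth extension of the metric to $\bar F$. We will see that the metric is unbounded at Ramond nodes, so a different proof is required. Ours uses positivity.

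Now let $n=0$. By Theorem~\ref{th:pos}, $\mu$ normalises to a probability measure $\widehat\bp_g$ on $\modm^\spin_g$. Write $|\Omega|$ for the area of a domain, $|\partial\Omega|$ for the length of its boundary, and $X^{<R}$ for the set of points of $X$ with injectivity radius less than $R$. The Cheeger constant of a compact surface $Y$, possibly with boundary, is the infimum of $|\partial\Omega-\partial Y|/|\Omega|$ over $\Omega\subset Y$ with $|\Omega|\leq\frac12|Y|$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $(X,\theta)$ be distributed according to $\widehat\bp_g$.
\begin{enumerate}[label=(\roman*)]
\item For all $R,\epsilon>0$ there is $c>0$ such that, for large $g$,
\[\widehat\bp_g\big(|X^{<R}|\geq\epsilon|X|\big)\leq g^{-cg}.\]
In particular $X$ converges to the hyperbolic plane in the sense of Benjamini and Schramm.
\end{enumerate}
Moreover there is $c>0$ such that, for large $g$, the following hold with probability at least $1-e^{-cg}$.
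\begin{enumerate}[label=(\roman*),start=2]
\item Every domain with $\frac13|X|\leq|\Omega|\leq\frac23|X|$ has $|\partial\Omega|\geq cg$.
\item There is a connected subsurface $Y\subset X$ with $|Y|>\frac23|X|$ whose Cheeger constant is at least $c$. Its first non-zero Neumann eigenvalue is at least $c^2/4$.
\end{enumerate}
\end{theorem}

Mirzakhani's arguments rest on the factorisation of the Weil-Petersson measure when a surface is cut along geodesics. We know of no such factorisation for $\mu$, since the metric on $F$ involves the whole surface. Instead we compare $\widehat\bp_g$ pointwise with the Weil-Petersson probability measure $\bp_g$ on $\modm_g^\spin$, for which the spin structure is uniformly distributed. Call a simple closed geodesic {\em short} if its length is at most $1$, and Neveu-Schwarz or Ramond according to whether or not the spin structure near it extends over a disk. Put
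\begin{equation}\label{Lambda}
\Pi(X,\theta)=\prod_{\gamma\text{ short, Ramond}}\frac1{\ell(\gamma)},\qquad
\Lambda=\frac{23}{2\sqrt2\,\pi e}\Big(\frac{23}{11}\Big)^{11/12}=1.872\ldots
\end{equation}

\begin{theorem}\label{th:dens}
For every $\Lambda'>\Lambda$ there are $R$ and $C$ such that, for all $g\geq2$ and at every point of $\modm_g^\spin$,
\begin{equation}\label{dens}
\frac{d\widehat\bp_g}{d\bp_g}\leq C\,(\Lambda')^{2g-2}\exp\big(C|X^{<R}|\big)\,\Pi(X,\theta).
\end{equation}
There is an absolute constant $C$ such that every measurable set $\mathcal A$ satisfies
\begin{equation}\label{transfer}
\widehat\bp_g(\mathcal A)\leq C^g\,\bp_g(\mathcal A)^{1/3}.
\end{equation}
\end{theorem}

By \eqref{transfer}, any event which is superexponentially unlikely for Weil-Petersson surfaces remains so for super Weil-Petersson surfaces. This gives part (i) of Theorem~\ref{th:main}. Parts (ii) and (iii) depend on the value of $\Lambda$. The Weil-Petersson probability of a short cut in the proportion $1:2$ is at most about $(3/2^{2/3})^{-2g}$, and $3/2^{2/3}=1.889\ldots$ is larger than $\Lambda$.

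The factor $\Pi$ cannot be removed. It reflects an excess of short Ramond geodesics, which gives a probabilistic meaning to the volumes with two Ramond points introduced in \cite{NorSup}. Let $\sys(X)$ be the length of the shortest closed geodesic.

\begin{theorem}\label{th:sys}
For fixed $g\geq2$, as $\epsilon\to0$,
\[\widehat\bp_g\big(\sys(X)<\epsilon\big)=\frac{\widehat V_{g-1,(0,0)}}{2\pi^2\,\widehat V_g}\,\epsilon+o(\epsilon).\]
\end{theorem}

Our large genus estimates are on an exponential scale, so they do not exclude the possibility that a small part of $X$ is cut off by a short curve. We do not know whether one may take $Y=X$ in Theorem~\ref{th:main} with probability tending to one.

Theorem~\ref{th:pos} is proven in Sections~\ref{sec:euler} and \ref{sec:stable}. Section~\ref{sec:dens} contains the estimate for $\rho$, and the other three theorems are deduced from it in Section~\ref{sec:random}.

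\section{The Euler form}\label{sec:euler}

Fix $(X,\theta)\in\modm^\spin_{g,\sigma}$. Pointwise norms and integrals over $X$ are taken with respect to the hyperbolic metric. We also write $F$ for the fibre at $(X,\theta)$. The tangent space $T$ of the moduli space consists of harmonic Beltrami differentials, and we give it the $L^2$ norm. If $\nu_1,\dots,\nu_N$ is an orthonormal basis of $T$ with dual basis $dt_j$, then
\begin{equation}\label{WP}
\omega=i\sum dt_j\wedge d\bar t_j .
\end{equation}
This is the normalisation for which $[\omega]=2\pi^2\kappa_1$.

\subsection{Curvature}
The metric identifies $\bar\theta$ with $\theta^{-1}$. The two parts of the connection on $\theta^k$ then become operators $\partial:\theta^k\to\theta^{k+2}$ and $\bar\partial=-\partial^*:\theta^k\to\theta^{k-2}$, normalised so that
\begin{equation}\label{weitz}
2\partial^*\partial=\nabla^*\nabla+\tfrac k2,\qquad 2\bar\partial^*\bar\partial=\nabla^*\nabla-\tfrac k2\qquad\text{on }\theta^k.
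\end{equation}
These Laplacians are essentially self-adjoint because $X$ is complete. Let $\Delta\geq0$ be the Laplacian on functions, and define
\[G=(\Delta+2)^{-1}\ \text{ on functions},\qquad H=(\nabla^*\nabla+\tfrac12)^{-1}=(2\partial^*\partial+1)^{-1}\ \text{ on }\theta^{-1}.\]
The kernel $G(x,y)$ is positive, $G1=\frac12$, and $0\leq H\leq1$. We regard an element $\Phi=\sum\nu_j\otimes\phi_j$ of $T\otimes F$ as the section $\Phi(x,y)=\sum\nu_j(x)\phi_j(y)$ over $X\times X$. Its restriction $\Phi_\delta(x)=\Phi(x,x)$ to the diagonal is a section of $\theta^{-1}$.

The curvature $\mathcal R$ of $F$ defines a Hermitian form $Q$ on $T\otimes F$ by
$Q(\nu\otimes u,\nu'\otimes u')=\langle\mathcal R(\nu,\bar\nu')u,u'\rangle$. We abbreviate $Q(\Phi,\Phi)$ to $Q(\Phi)$.

\begin{proposition}\label{curv}
We have $Q=Q_1+Q_2$, where
\[Q_1(\Phi)=\iint_{X\times X}G(x,y)|\Phi(x,y)|^2,\qquad Q_2(\Phi)=\langle H\Phi_\delta,\Phi_\delta\rangle.\]
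In particular $Q$ is positive definite.
\end{proposition}

\begin{proof}
For compact $X$ this is a case of the formula in \cite{BerStr}. We give the calculation in order to include cusps. A Hermitian form on $T\otimes F$ is determined by its values on the tensors $\nu\otimes u$, so consider a family with one holomorphic parameter $t$. Write the metric on the fibres as $2e^\varphi|dz|^2$, so that $\varphi_{z\bar z}=e^\varphi$, and put
\[V=\partial_t+a\partial_z,\qquad a=-e^{-\varphi}\varphi_{t\bar z},\qquad c=\varphi_{t\bar t}-e^{-\varphi}|\varphi_{t\bar z}|^2.\]
Differentiating $\varphi_{z\bar z}=e^\varphi$ gives the following local facts \cite{Sch}. The field $V$ preserves the area form of the fibres, the Kodaira-Spencer form $\nu=a_{\bar z}$ is harmonic, and
\begin{equation}\label{schu}
(\tfrac12\Delta+1)c=|\nu|^2,\qquad [V,\bar V]=e^{-\varphi}(c_{\bar z}\partial_z-c_z\partial_{\bar z}).
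\end{equation}

Near a marked point $x=0$ the metric is $|d\tilde x|^2/(|\tilde x|\log|\tilde x|)^2$, where $\tilde x=xe^{b(t,x)}$ with $b$ smooth, and holomorphic in $x$. This follows from the Ahlfors-Bers theory; compare \cite{WolCus}. In the coordinate $z=\log x$, with $y=-\re z$, we get
\[\varphi=-2\log\big(y-\re b(t,0)\big)-\log2+O(e^{-y}),\]
and this expansion may be differentiated. Hence $c$ is bounded, and $a$, $c$ and their derivatives grow at most polynomially in $y$. A local holomorphic section $u$ of $F$ is $O(e^{-y/2})dz^{3/2}$, as are its derivatives. So we may differentiate under the integral and integrate by parts below, and \eqref{schu} gives $\frac12c=G|\nu|^2$.

Let $\nabla$ be the Chern connection of $\theta^3$ on the total space of the family, and let $P$ be the orthogonal projection from $L^2$ sections to $F$. Since $V$ preserves area, the Chern derivative of $u$ in $F$ is $P\nabla_Vu$. Since $\nabla_{\bar V}u=0$,
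\begin{equation}\label{gauss}
Q(\nu\otimes u)=\|P\nabla_Vu\|^2-\partial_t\partial_{\bar t}\|u\|^2
=\big\langle[\nabla_V,\nabla_{\bar V}]u,u\big\rangle-\|(1-P)\nabla_Vu\|^2 .
\end{equation}
The curvature of $\theta^3$ takes the value $\frac32c$ on $(V,\bar V)$. By \eqref{schu}, the first term on the right of \eqref{gauss} is therefore
\[\int(\tfrac32c+\tfrac12\Delta c)|u|^2=\int G(|\nu|^2)\,|u|^2+\|\nu u\|^2.\]
The curvature vanishes on $(V,\partial_{\bar z})$, so $\bar\partial\nabla_Vu=\nu\,\partial u=\partial(\nu u)$. Thus $(1-P)\nabla_Vu$ is the solution of least norm of $\bar\partial\xi=\partial(\nu u)$. On sections of $\theta$ we have $\bar\partial\bar\partial^*=\partial\partial^*+\frac12$ by \eqref{weitz}, hence
\[\|(1-P)\nabla_Vu\|^2=\big\langle(\partial\partial^*+\tfrac12)^{-1}\partial(\nu u),\partial(\nu u)\big\rangle=\big\langle(1-H)(\nu u),\nu u\big\rangle.\]
Substituting in \eqref{gauss} gives the formula.
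\end{proof}

\subsection{A Gaussian determinant}
Choose an orthonormal basis $u_1,\dots,u_r$ of $F$. As $Q$ is positive, there is a centred, circularly symmetric, complex Gaussian $r\times N$ matrix $M$ with covariance
\[\be\big[M_{aj}\overline{M_{bk}}\big]=Q(\nu_j\otimes u_a,\nu_k\otimes u_b).\]

\begin{proposition}\label{det}
The density of $\mu$ is $\rho(X,\theta)=(2\pi)^{-r}\,\be\det(MM^*)$, and this is strictly positive.
\end{proposition}

\begin{proof}
Put $\alpha_a=\sum_jM_{aj}dt_j$. The matrix of the curvature is $\mathcal R_{ab}=\be[\alpha_a\wedge\bar\alpha_b]$. Wick's formula expresses $\be[\alpha_1\wedge\bar\alpha_1\wedge\dots\wedge\alpha_r\wedge\bar\alpha_r]$ as a sum over the permutations which pair the $\alpha_a$ with the $\bar\alpha_b$. One-forms anticommute, so each permutation comes with its sign and the sum is $\det\mathcal R$. Hence
\[c_r(F)=\det\big(\tfrac i{2\pi}\mathcal R\big)=(2\pi)^{-r}\,\be\prod_ai\alpha_a\wedge\bar\alpha_a.\]
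By \eqref{WP}, the product of $\prod i\alpha_a\wedge\bar\alpha_a$ with $\omega^{N-r}/(N-r)!$ is $\omega^N/N!$ times the sum of the squared moduli of the $r\times r$ minors of $M$. This sum is $\det(MM^*)$. Since $Q$ is definite and $r\leq N$, the matrix $M$ has rank $r$ almost surely.
\end{proof}

\section{Degeneration to stable curves}\label{sec:stable}

We use two facts about degenerating hyperbolic surfaces. The first is that $\omega$ extends to $\overline\modm_{g,n}$ as a closed positive current in the class $2\pi^2\kappa_1$ with continuous local potentials \cite{WolObt,Fre}, and that these potentials restrict on each boundary stratum to potentials for its own Weil-Petersson form \cite{Mas}. The second is the description of the hyperbolic metric in a plumbing family \cite{WolHyp,OWo}, which we recall next.

\subsection{The metric at a node}\label{node}
A stable spin curve with $k$ nodes has a chart with coordinates $(t_1,\dots,t_k,s)$. Near the $j$th node the universal twisted curve is the quotient of $\{zz'=t_j\}$ by $(z,z')\mapsto(-z,-z')$. Put
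\[\zeta=\log z^2,\qquad y=-\re\zeta,\qquad U_j=-\log|t_j|^2.\]
On the neck $1\leq y\leq U_j-1$ the hyperbolic length element is uniformly comparable to
\[\frac{\pi\,|d\zeta|}{U_j\sin(\pi y/U_j)},\]
and the ratio tends to $1$ as $y$ and $U_j-y$ tend to infinity. Away from the nodes the metric varies continuously over the chart, with uniform bounds in the cusps.

The fibre of $\bar F$ at a twisted curve $\mathcal C$ is $H^0(\mathcal C,\omega_{\mathcal C}\otimes\theta)$, and $\omega_{\mathcal C}$ is generated by $d\zeta$ at a node. So on the neck a local holomorphic section of $\bar F$ has the form $u=f(z,z')\,d\zeta^{3/2}$, where $f$ is holomorphic, odd at a Neveu-Schwarz node and even at a Ramond node. Collecting the powers of $zz'$ gives
\begin{equation}\label{zeromode}
f=f_0+O\big(e^{-y/2}+e^{-(U_j-y)/2}\big),
\end{equation}
where $f_0$ is a holomorphic function on the chart, and $f_0=0$ in the Neveu-Schwarz case. The contribution of the neck to $\|u\|^2$ is comparable to
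\begin{equation}\label{neck}
\int|f|^2\,U_j\sin(\pi y/U_j)\,|d\zeta|^2 .
\end{equation}
It follows that, for any smooth metric $\|\cdot\|_0$ on $\bar F$, we have near the boundary
\begin{equation}\label{loggrowth}
C^{-1}\|u\|_0\leq\|u\|\leq C(U_1+\dots+U_k)\|u\|_0 .
\end{equation}

The upper bound is attained. On a curve with a single node, of Ramond type, the sections with $f_0=0$ are the square integrable $3/2$ differentials on the complement of the node. By the formula for the rank they form a space of dimension $r-1$. So some section has $f_0\neq0$, and by \eqref{neck} its norm grows like $U_1$.

\subsection{The total measure}
We now show that singularities as mild as \eqref{loggrowth} cause no loss of mass. The method is to pass to Segre forms; see \cite{Xia} for a general theory along these lines.

\begin{lemma}\label{fullmass}
Let $Y$ be a smooth projective variety of dimension $m$, let $D\subset Y$ be a divisor, and let $s_D$ be a section defining $D$, with a smooth norm satisfying $|s_D|<e^{-e}$. Suppose that $\eta_i=\alpha_i+dd^c\phi_i$, for $i=1,\dots,m$, are smooth semipositive forms on $Y-D$, where $\alpha_i$ is smooth and closed on $Y$ and $|\phi_i|\leq C\log(-\log|s_D|)$. Then
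\[\int_{Y-D}\eta_1\wedge\dots\wedge\eta_m=\int_Y\alpha_1\wedge\dots\wedge\alpha_m.\]
\end{lemma}

\begin{proof}
Choose a K\"ahler form $\alpha_0$ so large that $\alpha=\alpha_0+\sum x_i\alpha_i$ is K\"ahler for all $x\in[0,1]^m$, and put $\phi=\sum x_i\phi_i$. This function is $\alpha$-plurisubharmonic on $Y-D$ and is $o(\log|s_D|)$, so it extends as an $\alpha$-plurisubharmonic function on $Y$.

Such a function is said to have full mass if its non-pluripolar Monge-Amp\`ere measure has mass $\int\alpha^m$. Guedj and Zeriahi \cite{GZe} prove that $-(-\psi)^{1/2}$ has full mass whenever $\psi\leq-1$ is $\alpha$-plurisubharmonic, and that an $\alpha$-plurisubharmonic function bounded below by one of full mass has full mass. Take $\psi=\delta\log|s_D|-1$ with $\delta$ small. Then $\phi\geq-C-(-\psi)^{1/2}$, so
\[\int_{Y-D}\Big(\alpha_0+\sum x_i\eta_i\Big)^m=\int_Y\Big(\alpha_0+\sum x_i\alpha_i\Big)^m.\]
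All terms in the expansion of the left side are non-negative, hence finite. Now compare the coefficients of $x_1\cdots x_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pos}]
Positivity is Proposition~\ref{det}. To prove \eqref{total}, pull back to a smooth projective variety which maps onto a given component of $\overline\modm^\spin_{g,\sigma}$ by a generically finite map. Let $q$ be the projection from the bundle of hyperplanes in $\bar F$, and let $\eta$ be the Chern form of the metric induced on $\mathcal O(1)$ over the smooth curves. By Proposition~\ref{curv}, $\eta\geq0$. By \eqref{loggrowth}, $\eta$ satisfies the growth condition of Lemma~\ref{fullmass}. So does $\omega$, since it has continuous potentials.

The Segre forms $s_j=q_*\eta^{r-1+j}$ satisfy $\sum s_j=c(F^\vee)^{-1}$ as differential forms \cite{Mou,Div}. Thus $c_r(F)$ is a polynomial in the $s_j$, and it is the same polynomial which relates the Chern and Segre classes of $\bar F$. The integral of a monomial in the $s_j$ against $\omega^{N-r}$ is the integral of a product of pullbacks of $\eta$ and $\omega$ over a fibre product of copies of the projective bundle. By Lemma~\ref{fullmass} it converges and equals the corresponding intersection number.
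\end{proof}

\section{The density on a closed surface}\label{sec:dens}

In this section $X=\Gamma\backslash\bh$ is closed, so $r=2g-2$ and $|X|=2\pi r$. The letter $C$ denotes absolute constants. We measure the difference between $X$ and $\bh$ by
\[v(x)=\sum_{\gamma\in\Gamma-\{1\}}e^{-\frac32d(x,\gamma x)},\qquad\bar v=\min(v,1),\qquad I(X)=\int_X\bar v.\]

\begin{proposition}\label{upper}
For every $\beta>\frac{23}{32\pi^2e}\big(\frac{23}{11}\big)^{11/12}$ there is a constant $C_\beta$ such that every closed spin hyperbolic surface satisfies
\[\rho(X,\theta)\leq\beta^r\,e^{C_\beta I(X)}\,\Pi(X,\theta).\]
\end{proposition}

We will bound the Gaussian determinant in terms of the trace and the norm of $Q$. After removing a subspace of $F$ associated to the thin part of $X$, both can be estimated by a calculation on $\bh$.

\subsection{Thin parts}
For a short geodesic $\gamma$ of length $\ell$, put
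\[\psi(x)=\frac1{\ell\cosh d(x,\gamma)}.\]
By the collar theorem \cite[Chapter 4]{Bus}, the regions $\{\psi\geq\frac12\}$ are disjoint embedded annuli, which we call collars. Each has area at least $2$, and $\bar v\geq e^{-3}$ on it. So there are at most $CI(X)$ short geodesics.

Define a smooth function $w$ on $X$ as follows. On each collar it is a fixed function of $\psi$, with $w=1$ for $\psi\leq1$, $1\leq w\leq\psi$ for $\psi\geq1$, and $w=\psi$ for $\psi\geq2$. Outside the collars $w=1$. The collar theorem shows that at most $Cw(x)$ elements of $\Gamma$ move $x$ a distance at most $2$. By comparing areas of disks, at most $Ce^Dw(x)$ elements move it a distance at most $D$. This and the triangle inequality give
\begin{equation}\label{vbounds}
v\leq Cw,\qquad v(x)\leq Ce^{-\inj(x)}\ \text{ if }\inj(x)\geq1,\qquad v(y)\leq e^{3d(x,y)}v(x).
\end{equation}

The reproducing kernels $K_T$ and $K_F$ of $T$ and $F$ are the Poincar\'e series of the corresponding kernels on $\bh$. The latter have moduli $\frac3{4\pi}\cosh^{-4}\frac d2$ and $\frac1{2\pi}\cosh^{-3}\frac d2$ at distance $d$. So for $x,y\in\bh$ at distance $d$,
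\begin{equation}\label{berg}
\begin{split}
|K_T(x,y)|&\leq\tfrac3{4\pi}\cosh^{-4}\tfrac d2+Ce^{3d/2}v(x),\\
|K_F(x,y)|&\leq\tfrac1{2\pi}\cosh^{-3}\tfrac d2+Ce^{3d/2}v(x).
\end{split}
\end{equation}
In particular the functions $B_T=\sum|\nu_j|^2$ and $B_F=\sum|u_a|^2$ satisfy $B_T\leq\frac3{4\pi}+Cv$ and $B_F\leq\frac1{2\pi}+Cv$.

Define a function $W$ on $X$ and a non-negative operator $A$ on $F$ by
\[W=w-1+G\bar v,\qquad\langle Au,u\rangle=\int_XW|u|^2.\]
From now on $u_1,\dots,u_r$ are eigenvectors of $A$, with eigenvalues $\lambda_1,\dots,\lambda_r$.

\begin{lemma}\label{weight}
We have $v\leq CW$ and $Gv\leq CW$.
\end{lemma}

\begin{proof}
The first inequality in \eqref{vbounds} gives $v\leq C(w-1+\bar v)$. The last gives $\bar v\leq CG\bar v$, since $G$ is convolution on $\bh$ with a fixed positive kernel. Hence $v\leq CW$.

On a collar $\Delta\psi=\ell^2\psi^3\geq0$ and $|\nabla\psi|\leq\psi$, so $\Delta w\geq-C\bar v$ on $X$. Applying $G$ to $(\Delta+2)(w-1)\geq2(w-1)-C\bar v$ gives $2G(w-1)\leq w-1+CG\bar v$. Hence $Gv\leq CW$.
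\end{proof}

\begin{lemma}\label{toep}
For $0<\delta\leq1$, at most $CI(X)/\delta$ of the $\lambda_a$ exceed $\delta$. Moreover
\[\prod_a(1+\lambda_a)\leq e^{CI(X)}\,\Pi(X,\theta).\]
\end{lemma}

\begin{proof}
Outside the regions $\{\psi\geq1\}$ we have $W=G\bar v$ and $B_F\leq C$. So this part of $X$ contributes to $A$ an operator of trace at most $CI(X)$. Inside these regions $W\leq\psi$.

A collar has a conformal coordinate $\zeta=y+i\vartheta$, with $\vartheta\in\br/2\pi\bz$, in which $\psi=\ell^{-1}\cos(\ell y/2\pi)$ and the length element is $|d\zeta|/(2\pi\psi)$. Expand $u=\sum u^{(k)}$ on the collar, where $u^{(k)}$ is a multiple of $e^{k\zeta}d\zeta^{3/2}$. Here $k\in\bz$ if the geodesic is Ramond, and $k\in\frac12+\bz$ otherwise. Then
\[\int_{\psi\geq1}\psi|u|^2=\sum_km_k\int_{\psi\geq1/2}|u^{(k)}|^2,\qquad m_k=\frac{\int_{\psi\geq1}\psi^2e^{2ky}dy}{\int_{\psi\geq1/2}\psi\,e^{2ky}dy}.\]
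Each integral in the sum is a Hermitian form on $F$ of rank at most one and norm at most one. Clearly $m_0\leq1/\ell$. Let $y_1\geq0$ satisfy $\psi(y_1)=1$. Since $|\psi'|\leq1/(2\pi)$, for $k\geq\frac12$ the numerator of $m_k$ is at most $e^{2ky_1}\int_0^\infty(1+x)^2e^{-x}dx$, and the denominator is at least $\frac12e^{2k(y_1+1)}$. So $m_{-k}=m_k\leq Ce^{-2k}$.

We have shown that $A\leq A'+\sum A_\gamma$, where $A'\geq0$ has trace at most $CI(X)$, the sum is over the short Ramond geodesics, and $A_\gamma\geq0$ has rank at most one and norm at most $1/\ell(\gamma)$. There are at most $CI(X)$ terms in the sum. The first claim now follows from the min-max principle, and the second from the inequality $\det(1+S+S')\leq\det(1+S)\det(1+S')$ for $S,S'\geq0$.
\end{proof}

\subsection{Norm and trace of the curvature}
We need one integral over $\bh$. Fix a point, let $d$ be the distance from it, and put $\tau=\cosh^2\frac d2$, so that the area element is $4\pi d\tau$. Trivialise $\theta^{-1}$ by parallel transport along rays. On radial sections,
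\[\nabla^*\nabla+\frac12=-\frac{d}{d\tau}\,\tau(\tau-1)\frac d{d\tau}+\frac34-\frac1{4\tau}.\]
This operator annihilates $\tau^{1/2}$. The solution which decays at infinity and has the singularity $-\frac1{2\pi}\log d$ is therefore
\[H_0=\frac{\tau^{1/2}}{4\pi}\int_\tau^\infty\frac{dx}{x^2(x-1)}=\frac1{4\pi}\sum_{j\geq2}\frac{\tau^{\frac12-j}}j.\]
It is integrable on $\bh$, so the kernel of $H$ on $X$ is a Poincar\'e series whose terms have modulus $H_0$. We have
\begin{equation}\label{512}
\int_\bh H_0\cosh^{-7}\tfrac d2=\sum_{j\geq2}\frac1{j(j+2)}=\frac5{12}.
\end{equation}

Let $0<\epsilon<1$, and let $F_0\subset F$ be spanned by the $u_a$ with $\lambda_a\leq\epsilon^2$. In the rest of this section, $o(1)$ denotes a quantity which depends only on $\epsilon$ and tends to zero with it.

\begin{lemma}\label{normtrace}
The curvature satisfies the following bounds.
\begin{enumerate}[label=(\roman*)]
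\item On $T\otimes F$ we have $Q\leq C\,\big(1\otimes(1+A)\big)$.
\item On $T\otimes F_0$ the norm of $Q$ is at most $\frac{12}{16\pi}+o(1)$.
\item On $T\otimes F_0$ the trace of $Q$ is at most $\big(\frac{11}{16\pi}+o(1)\big)r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\Phi=\sum\nu_j\otimes\phi_j$ we have $|\Phi(x,y)|^2\leq B_T(x)\sum|\phi_j(y)|^2$. As $H\leq1$, Proposition~\ref{curv} gives $Q(\Phi)\leq\sum_j\int(GB_T+B_T)|\phi_j|^2$. By Lemma~\ref{weight}, $GB_T+B_T\leq C(1+W)$.

(ii) Let $B_0=\sum_{u_a\in F_0}|u_a|^2$, so that $B_0(y)$ is the maximum of $|u(y)|^2$ over unit vectors $u\in F_0$. We claim that $B_0\leq\frac1{2\pi}+C\epsilon$ everywhere. Where $v(y)\leq\epsilon$ this follows from \eqref{berg}. Suppose $v(y)>\epsilon$. A unit disk in $\bh$ covers a point $x\in X$ at most $C(1+v(x))$ times. By the mean value inequality, \eqref{vbounds} and Lemma~\ref{weight}, a unit vector $u\in F_0$ satisfies
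\[|u(y)|^2\leq C\int_{d(x,y)\leq1}(1+v)|u|^2\leq\frac C\epsilon\int_XW|u|^2\leq C\epsilon.\]
This proves the claim. For $\Phi\in T\otimes F_0$ we have $|\Phi(x,y)|^2\leq B_0(y)\|\Phi(x,\cdot)\|^2$. Using $G1=\frac12$ and $H\leq1$ we obtain $Q(\Phi)\leq\frac32(\sup B_0)\|\Phi\|^2$.

(iii) The trace of $Q_1$ on $T\otimes F_0$ is
\[\int_X(GB_T)B_0\leq\int_X\Big(\frac3{8\pi}+CW\Big)B_0\leq\Big(\frac6{16\pi}+C\epsilon^2\Big)r.\]
For $Q_2$, let $Z=\{v\leq\epsilon\}\subset X$ and split each $\nu_ju_a$ into its parts on $Z$ and on $X-Z$. For the first parts enlarge $F_0$ to $F$, and for the second use $H\leq1$. Minkowski's inequality shows that the square root of the trace of $Q_2$ on $T\otimes F_0$ is at most
\[\Big(\iint_{Z\times Z}|H(x,y)|\,|K_T(x,y)|\,|K_F(x,y)|\Big)^{1/2}+\Big(\int_{X-Z}B_TB_0\Big)^{1/2}.\]
On $X-Z$ we have $B_T\leq CW/\epsilon$, so the second integral is at most $C\epsilon r$. In the first, unfold the integral over $y$ to $\bh$. On $Z\times Z$ the kernels $K_T$ and $K_F$ are bounded by $C$, by the Cauchy-Schwarz inequality, and they satisfy \eqref{berg} with $v(x)\leq\epsilon$. So for each $x\in Z$ the integral over $y$ is at most
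\[\int_\bh H_0\cdot\min\Big(C,\ \frac3{8\pi^2}\cosh^{-7}\tfrac d2+C\epsilon e^{3d}\Big)\leq\frac3{8\pi^2}\cdot\frac5{12}+o(1),\]
by \eqref{512} and dominated convergence. Since $|Z|\leq2\pi r$, the trace of $Q_2$ is at most $(\frac5{16\pi}+o(1))r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Put $s_a=\frac{23}{16\pi}$ if $u_a\in F_0$, and $s_a=\epsilon^{-2}(1+\lambda_a)$ otherwise. Let $M_a$ be the rows of $M$, and let $\widetilde Q$ be the covariance of the matrix with rows $M_a/\sqrt{s_a}$. The norm of a non-negative block matrix is at most the sum of the norms of its diagonal blocks. So Lemma~\ref{normtrace} gives
\[\|\widetilde Q\|\leq\tfrac{12}{23}+o(1),\qquad\tr\widetilde Q\leq\big(\tfrac{11}{23}+o(1)\big)r.\]
In particular $\|\widetilde Q\|<1$ for small $\epsilon$. Hadamard's inequality and $x\leq e^{x-1}$ give
\[\be\det(MM^*)\leq\be\prod_a|M_a|^2\leq e^{-r}\prod_as_a\cdot\be\exp\sum_a\frac{|M_a|^2}{s_a}=\frac{e^{-r}\prod s_a}{\det(1-\widetilde Q)}.\]
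By convexity, $-\log(1-x)\leq-\frac xb\log(1-b)$ for $0\leq x\leq b<1$. Therefore
\[-\log\det(1-\widetilde Q)\leq\big(\tfrac{11}{12}\log\tfrac{23}{11}+o(1)\big)r.\]
By Lemma~\ref{toep}, $\prod s_a\leq(\frac{23}{16\pi})^re^{C_\epsilon I(X)}\Pi(X,\theta)$, where $C_\epsilon$ depends only on $\epsilon$. Now apply Proposition~\ref{det} and choose $\epsilon$ small.
\end{proof}

\section{Random surfaces}\label{sec:random}

We continue to write $r=2g-2$, and $\be_g$ denotes expectation with respect to $\bp_g$. We use the following estimates for volumes. Mirzakhani \cite[Lemma 3.2]{MirGro} proved that
\begin{equation}\label{mirz}
V_{g,n}(L_1,\dots,L_n)\leq e^{\frac12\sum L_i}V_{g,n},\qquad V_{g-1,n+4}\leq V_{g,n+2},
\end{equation}
where $V_{g,n}(L_1,\dots,L_n)$ is the volume for geodesic boundary lengths $L_i$. Mirzakhani and Zograf \cite{MZo} and Huang \cite[Theorem 1.5]{Hua} proved respectively that, for fixed $n$ and some constants $C_1,C_2>0$,
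\begin{equation}\label{asymp}
V_{g,n}\sim C_1\frac{(2g-3+n)!\,(4\pi^2)^{2g-3+n}}{\sqrt g},\qquad\widehat V_g\sim C_2\frac{(2g-3)!\,\pi^{2g}}{\sqrt g}.
\end{equation}
Huang's theorem concerns the intersection number $2^{g-1}\int c_r(\bar F)\exp(2\pi^2\kappa_1)$, which equals $\widehat V_g$ by Theorem~\ref{th:pos}. Using \eqref{mirz} to reduce to $n\leq3$, we obtain for all $g$ and $n$
\begin{equation}\label{Vbound}
V_{g,n}\leq C(4\pi^2)^\chi\,\chi!,\qquad\chi=2g-2+n.
\end{equation}

\subsection{Multicurves}
A {\em coloured multicurve of type} $(k,m)$ is a set of $k$ disjoint simple closed geodesics, together with a colouring of each complementary component black or white, such that the black components have total area $2\pi m$. Adjacent components may have the same colour. Type $(k,0)$ amounts to a multicurve without a colouring.

\begin{lemma}\label{count}
There is an absolute constant $C$ with the following property. For $1\leq k\leq3g-3$ and any measurable function $\phi\geq0$,
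\[\be_g\sum_{\text{type }(k,m)}\ \prod_{i=1}^k\phi(\ell_i)\leq Z_k\binom rm^{-1}\Big(\int_0^\infty\phi(x)xe^xdx\Big)^k,\]
where $\ell_1,\dots,\ell_k$ are the lengths of the geodesics and $Z_k=g^2(Cg/k)^{Ck}/\lceil k/3\rceil!$.
\end{lemma}

\begin{proof}
Apply Mirzakhani's integration formula \cite{MirSim} and the first inequality in \eqref{mirz}. It remains to bound
\[\frac1{V_g}\sum\frac1{|\mathrm{Aut}|}\prod_iV_{g_i,n_i},\]
where the sum is over coloured stable graphs with $k$ edges, and the vertex $i$ has genus $g_i$ and valence $n_i$. Put $\chi_i=2g_i-2+n_i$. The sum of the $\chi_i$ over the black vertices is $m$, and over all vertices it is $r$. Call a factor {\em harmless} if it is at most $(Cg/k)^{Ck}$.

A graph has $q\leq\min(k+1,r)$ vertices. The number of ordered lists of colours, valences and genera for $q$ vertices is at most $2^q\binom{2k-1}{q-1}\binom{r-1}{q-1}$, and the sum of this over $q$ is harmless. A graph is obtained from a list by pairing the $2k$ half-edges. So by \eqref{Vbound} each list contributes to the sum at most
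\begin{equation}\label{list}
C^q(4\pi^2)^r\,\frac{(2k-1)!!}{q!}\prod_i\frac{\chi_i!}{n_i!}.
\end{equation}
Put $b_i=\max(2g_i-2,0)$. Since $\chi_i+2=2g_i+n_i$,
\[\frac{\chi_i!}{n_i!}=\binom{\chi_i+2}{n_i}\frac{(2g_i)!}{(\chi_i+1)(\chi_i+2)}\leq\binom{\chi_i+2}{n_i}b_i!.\]
The product of these binomial coefficients is at most $\binom{3r}{2k}$, which is harmless.

Let $q_0$ be the number of vertices of genus zero, so that $3q_0\leq2k$. We have $b_i\leq\chi_i$ and $\sum(\chi_i-b_i)=2k-2q_0$. If $b$ and $b'$ are the sums of the $b_i$ over the black and the white vertices, then
\[\prod b_i!\leq b!\,b'!\leq\frac{m!\,(r-m)!}{(m-b)!\,(r-m-b')!}\leq\frac{4^k\,m!\,(r-m)!}{(2k-2q_0)!}.\]
Finally
\[\frac{(2k-1)!!}{q!\,(2k-2q_0)!}\leq\frac{2^kk!}{q_0!\,(2k-2q_0)!}\leq\frac{8^kk!}{(2k-q_0)!}\leq\frac{8^k}{(k-q_0)!}\leq\frac{8^k}{\lceil k/3\rceil!}.\]
Hence \eqref{list} is at most a harmless factor times $(4\pi^2)^rm!(r-m)!/\lceil k/3\rceil!$. The lemma follows because $V_g\geq C^{-1}g^{-2}(4\pi^2)^rr!$ by \eqref{asymp}.
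\end{proof}

Fix $K\geq1$. By Stirling's formula, for large $g$,
\begin{equation}\label{Zk}
K^kZ_k\leq g^{-k/4}\ \text{ if }k\geq g/\log g,\qquad\sum_kK^kZ_k\leq e^{o(g)}.
\end{equation}
For the second inequality, note that the logarithm of each term with $k\leq g/\log g$ is at most $O(g\log\log g/\log g)$.

\begin{proof}[Proof of Theorem~\ref{th:dens}]
We have $d\widehat\bp_g/d\bp_g=\rho/\be_g\rho$. By \eqref{defmu} and \eqref{asymp}, for some $C_3>0$,
\[\be_g\rho=\frac{\widehat V_g}{2^{g-1}\,2^{2g-1}\,V_g}\sim C_3\,(8\sqrt2\,\pi)^{-r}.\]
The product of $8\sqrt2\,\pi$ with the constant in Proposition~\ref{upper} is $\Lambda$. Choose $\beta$ with $\Lambda<8\sqrt2\,\pi\beta<\Lambda'$. By \eqref{vbounds}, $I(X)\leq|X^{<R}|+Ce^{-R}r$ for $R\geq1$. So Proposition~\ref{upper} gives \eqref{dens} once $R$ is large enough.

In particular $d\widehat\bp_g/d\bp_g\leq C^g\,\Pi$. The short geodesics of $X$ form a multicurve. Apply Lemma~\ref{count} with $m=0$, and with $\phi(x)=x^{-3/2}$ for $x\leq1$ and $\phi(x)=0$ otherwise. Together with \eqref{Zk} this gives $\be_g\Pi^{3/2}\leq e^{o(g)}$, and \eqref{transfer} follows from H\"older's inequality.
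\end{proof}

\subsection{Large genus}
The next lemma replaces an arbitrary cut by a geodesic one.

\begin{lemma}\label{straight}
Let $\Omega\subset X$ have smooth boundary of length at most $L$. There is a coloured multicurve of some type $(k,m)$, with $k\geq0$, which has total length at most $L$ and satisfies $\big||\Omega|-2\pi m\big|\leq2L$.
\end{lemma}

\begin{proof}
Colour $\Omega$ black and its complement white. A contractible component of $\partial\Omega$ bounds a disk whose area is at most its perimeter. Recolour each maximal such disk to match its surroundings. This changes the black area by at most $L$ and leaves only essential curves.

Each piece $S$ cut out by the remaining curves lifts to the cover of $X$ with fundamental group $\pi_1S$. The convex core of this cover has area $2\pi|\chi(S)|$. If $d$ is the distance to the core, then the vector field $\tanh(d)\nabla d$ vanishes on the core, has norm at most $1$, and has divergence $1$ outside the core. Hence $|S|\leq2\pi|\chi(S)|+|\partial S|$. Let $m$ be the sum of $|\chi(S)|$ over the black pieces. Summing the inequality over each colour, and using $|X|=2\pi r$, we see that the black area is within $L$ of $2\pi m$.

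Now take one geodesic for each isotopy class of curves. The components of the complement correspond to the pieces which are not annuli, and inherit their colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Choose a maximal family of disjoint simple closed geodesics of length at most $2R$, and suppose it has $k$ members. We claim that $|X^{<R}|\leq C_Rk$, where $C_R$ depends only on $R$. If $x\in X^{<R}$, the shortest essential loop at $x$ is simple. It is homotopic to a simple closed geodesic $\gamma$ of length $\ell\leq2R$, and
\[\sinh(\ell/2)\cosh d(x,\gamma)\leq\sinh R.\]
If $\gamma$ is in the family, this confines $x$ to a region of area at most $4\sinh R$. Otherwise $\gamma$ crosses a member of the family. Then $\sinh(\ell/2)\sinh R\geq1$ by the collar theorem, so the distance from $x$ to that member is bounded in terms of $R$. This proves the claim.

Thus $|X^{<R}|\geq\epsilon|X|$ implies that $X$ has $k=\lceil\delta g\rceil$ disjoint simple closed geodesics of length at most $2R$, where $\delta>0$ depends on $R$ and $\epsilon$. By Lemma~\ref{count} and \eqref{Zk}, this event has $\bp_g$-probability at most $g^{-\delta g/4}$ for large $g$. Now apply \eqref{transfer}.

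(ii) Let $\delta>0$ be small, put $L=\delta g$, and let $\mathcal B$ be the event that some domain with $\frac13|X|\leq|\Omega|\leq\frac23|X|$ has $|\partial\Omega|\leq L$. On $\mathcal B$, Lemma~\ref{straight} gives a non-empty coloured multicurve of total length at most $L$ with
\begin{equation}\label{range}
\tfrac13-\delta\leq m/r\leq\tfrac23+\delta.
\end{equation}
If it crosses a short geodesic of length $\ell$, then it has length at least $2\log(1/\ell)$ inside the collar. So the short geodesics which it crosses contribute at most $e^{L/2}$ to $\Pi$. Add all other short geodesics to the multicurve. This does not change $m$, and the components longer than $1$ still have total length at most $L$. Put $\phi(x)=1/x$ for $x\leq1$ and $\phi(x)=e^{-2x}$ for $x>1$. We have shown that
\[1_{\mathcal B}\,\Pi\leq e^{3L}\sum_{k,m}\ \sum_{\text{type }(k,m)}\ \prod_i\phi(\ell_i),\]
where $m$ satisfies \eqref{range}. Since $\int\phi(x)xe^xdx$ is finite, Lemma~\ref{count} and \eqref{Zk} give
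\[\be_g[1_{\mathcal B}\,\Pi]\leq\exp\big(3\delta g-r\,h(\tfrac13-\delta)+o(g)\big),\]
where $h(p)=-p\log p-(1-p)\log(1-p)$.

Take $\Lambda'=1.88$ in Theorem~\ref{th:dens}, and let $R$ and $C$ be the resulting constants. Then
\[\widehat\bp_g(\mathcal B)\leq\widehat\bp_g\big(|X^{<R}|\geq\delta g\big)+\exp\Big(r\log1.88-r\,h(\tfrac13-\delta)+(C+3)\delta g+o(g)\Big).\]
As $e^{h(1/3)}=3/2^{2/3}>1.88$, the second term is exponentially small in $g$ when $\delta$ is small enough. The first term is superexponentially small by (i).

(iii) We adapt a standard argument for finding an expander in a graph with no small separators \cite{Kri}. Suppose that $\mathcal B$ does not occur, and put $c=\delta/(4\pi)$. By compactness, there is a set $\Omega$ which minimises
\[J(\Omega)=|\partial\Omega|-c|\Omega|\]
among sets of finite perimeter with area at most $\frac23|X|$. Comparison with the empty set gives $|\partial\Omega|\leq c|\Omega|<\delta g$. Sets of finite perimeter can be approximated in perimeter by smooth domains of the same area, so $|\Omega|<\frac13|X|$. The constraint on the area is thus inactive, and by the regularity of minimisers $\partial\Omega$ is smooth or empty.

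Let $Y$ be the closure of $X-\Omega$. If $\Omega'\subset Y$ and $|\Omega'|\leq\frac12|Y|$, then $|\Omega\cup\Omega'|\leq\frac23|X|$. Hence
\[J(\Omega)\leq J(\Omega\cup\Omega')\leq J(\Omega)+|\partial\Omega'-\partial Y|-c|\Omega'|.\]
So $Y$ has Cheeger constant at least $c$, and in particular it is connected. The bound on the eigenvalue is Cheeger's inequality.
\end{proof}

\subsection{Short geodesics}

\begin{proof}[Proof of Theorem~\ref{th:sys}]
Here $g$ is fixed, so Proposition~\ref{upper} gives $\rho=O(\Pi)$. By Bers' theorem, $\modm^\spin_g$ is covered by finitely many Fenchel-Nielsen regions in which the lengths $\ell_j$ and the twist angles $\vartheta_j$ are bounded. The Weil-Petersson measure is a constant times $\prod\ell_jd\ell_jd\vartheta_j$. So in each region $\mu$ is at most a constant times
\[\prod_{\text{Ramond}}d\ell_j\,d\vartheta_j\prod_{\text{Neveu-Schwarz}}\ell_j\,d\ell_j\,d\vartheta_j.\]
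The surfaces with a Neveu-Schwarz geodesic shorter than $\epsilon$ therefore have measure $O(\epsilon^2)$. For small $\delta$, those with $\sys<\delta\epsilon$, and those with $\sys<\epsilon$ and a second geodesic shorter than $\delta$, have measure $O(\delta\epsilon)$. So it is enough to work near a compact set of stable curves with exactly one node, of Ramond type, and with lengths between $\delta\epsilon$ and $\epsilon$, and then to let $\delta\to0$. Such a node is non-separating, because a spin curve has an even number of Ramond points.

Use the chart $(t,s)$ of Section~\ref{node}. Put $U=2\pi^2/\epsilon$ and pull back by
\[t=e^{-U\xi/2},\qquad\xi=\xi_1+i\xi_2,\quad\xi_1>0.\]
Then $U_1=U\xi_1$, and the length of the pinching geodesic is asymptotic to $2\pi^2/U_1=\epsilon/\xi_1$. Choose a holomorphic frame $u_1,\dots,u_r$ of $\bar F$ such that the coefficient $f_0$ in \eqref{zeromode} is $1$ for $u_1$ and $0$ for the others. At $t=0$ the sections $u_2,\dots,u_r$ form a frame of the bundle $F'$ of $3/2$ differentials over $\modm^\spin_{g-1,(0,0)}$. By \eqref{zeromode}, \eqref{neck} and dominated convergence, their inner products converge to those in $F'$. Also $\langle u_1,u_a\rangle=O(1)$ for $a>1$, and $\|u_1\|^2$ is asymptotic to an absolute constant times $U_1^2$.

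Therefore, as $\epsilon\to0$, the metric in the holomorphic frame $u_1/U,u_2,\dots,u_r$ converges locally uniformly in $(\xi,s)$. The limit is the orthogonal sum of $F'$ and a line bundle whose metric is a constant times $\xi_1^2$. The Chern form of this line bundle is
\[-\frac i{2\pi}\partial\bar\partial\log\xi_1^2=\frac{d\xi_1\wedge d\xi_2}{2\pi\xi_1^2}.\]
A continuous potential for $\omega$ converges locally uniformly to a potential for the Weil-Petersson form of $\modm_{g-1,2}$. As in the proof of Theorem~\ref{th:pos}, $\mu$ is a linear combination of fibre integrals of products of closed semipositive $(1,1)$-forms. Such products converge weakly when their potentials converge locally uniformly \cite{BTa}. So the pullback of $\mu$ converges weakly to
\[\frac{d\xi_1\,d\xi_2}{2\pi\xi_1^2}\times\mu',\]
where $\mu'$ is the super Weil-Petersson measure of $\modm^\spin_{g-1,(0,0)}$.

Sum over the spin structures for which the pinching geodesic is Ramond. The resulting measure has period $2\pi/U$ in $\xi_2$, and one period covers the plumbing coordinate $t^2$ of $\overline\modm_g$ once. In the limit the condition on the length becomes $1<\xi_1<1/\delta$. Hence each spin structure contributes
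\[\frac{2\pi}U\Big(\int_1^{1/\delta}\frac{d\xi_1}{2\pi\xi_1^2}+o(1)\Big)=\frac\epsilon{2\pi^2}\big(1-\delta+o(1)\big)\]
times the $\mu'$-measure of the set in the boundary. There are $2^{2g-1}$ of these spin structures, and they restrict two to one onto the $2^{2g-2}$ spin structures with two Ramond points on the normalisation. The resulting factor $2$ cancels against the degree $2$ of the map from $\modm_{g-1,2}$ to the boundary divisor. Letting $\delta\to0$, we obtain
\[\mu(\sys<\epsilon)=\frac\epsilon{2\pi^2}\int_{\modm^\spin_{g-1,(0,0)}}\mu'+o(\epsilon).\]
The power of $2$ in \eqref{defmu} is $2^{g-1}$ for both moduli spaces, and the theorem follows.
\end{proof}

\subsection{Calculations}
The constant in Lemma~\ref{normtrace}(iii) can be checked against algebraic geometry. If the trace of $Q$ is $\frac{11}{16\pi}r$, then the mean eigenvalue of the form $c_1(F)$ relative to $\omega$ is
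\[\frac1{2\pi}\cdot\frac{11}{16\pi}\cdot\frac rN=\frac{11}{48\pi^2}.\]
Since $[\omega]=2\pi^2\kappa_1$, this agrees with the relation $c_1(F)=\frac{11}{24}\kappa_1$ on $\modm^\spin_g$ given by the Grothendieck-Riemann-Roch theorem.

In genus two, the recursion and the dilaton equation of \cite{NorSup} give $\widehat V_2=\frac3{64}\pi^2$ and $\widehat V_{1,(0,0)}=\frac5{12}\pi^2$. So Theorem~\ref{th:sys} becomes
\[\widehat\bp_2\big(\sys(X)<\epsilon\big)=\frac{40}{9\pi^2}\,\epsilon+o(\epsilon).\]

\begin{thebibliography}{99}

\bibitem{ANo} A. Alexandrov and P. Norbury, \emph{Super volumes and KdV tau functions}, arXiv:2412.17272.

\bibitem{BTa} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. 37 (1976).

\bibitem{BerCur} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. 169 (2009).

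\bibitem{BerStr} B. Berndtsson, \emph{Strict and non strict positivity of direct image bundles}, Math. Z. 269 (2011).

\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{Div} S. Diverio, \emph{Segre forms and Kobayashi-L\"ubke inequality}, Math. Z. 283 (2016).

\bibitem{Fin} S. Finski, \emph{On characteristic forms of positive vector bundles, mixed discriminants and pushforward identities}, arXiv:2009.13107.

\bibitem{Fre} G. Freixas i Montplet, \emph{An arithmetic Riemann-Roch theorem for pointed stable curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{GZe} V. Guedj and A. Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007).

\bibitem{Hua} X. Huang, \emph{Large genus asymptotics of super Weil-Petersson volumes}, arXiv:2501.07848.

\bibitem{HLX} X. Huang, K. Liu and H. Xu, \emph{The super Weil-Petersson asymptotic expansion and the coefficients}, arXiv:2611.06621.

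\bibitem{HLXZ} X. Huang, K. Liu, H. Xu and Y. Zhi, \emph{Lorentzian polynomiality and a local limit theorem for super intersection numbers}, arXiv:2612.34947.

\bibitem{Kri} M. Krivelevich, \emph{Expanders -- how to find them, and what to find in them}, in Surveys in Combinatorics 2019, Cambridge University Press.

\bibitem{Mas} H. Masur, \emph{The extension of the Weil-Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. 43 (1976).

\bibitem{MirSim} M. Mirzakhani, \emph{Simple geodesics and Weil-Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. 167 (2007).

\bibitem{MirGro} M. Mirzakhani, \emph{Growth of Weil-Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. 94 (2013).

\bibitem{MZo} M. Mirzakhani and P. Zograf, \emph{Towards large genus asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct. Anal. 25 (2015).

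\bibitem{Mon} L. Monk, \emph{Benjamini-Schramm convergence and spectra of random hyperbolic surfaces of high genus}, Anal. PDE 15 (2022).

\bibitem{Mou} C. Mourougane, \emph{Computations of Bott-Chern classes on $\bp(E)$}, Duke Math. J. 124 (2004).

\bibitem{NorEnu} P. Norbury, \emph{Enumerative geometry via the moduli space of super Riemann surfaces}, arXiv:2005.04378.

\bibitem{NorSup} P. Norbury, \emph{Super Weil-Petersson measures on the moduli space of curves}, arXiv:2312.14558.

\bibitem{NorSpi} P. Norbury, \emph{Spin structures and measures on the moduli space of curves}, arXiv:2608.25237.

\bibitem{OWo} K. Obitsu and S. Wolpert, \emph{Grafting hyperbolic metrics and Eisenstein series}, Math. Ann. 341 (2008).

\bibitem{Sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012).

\bibitem{SWi} D. Stanford and E. Witten, \emph{JT gravity and the ensembles of random matrix theory}, Adv. Theor. Math. Phys. 24 (2020).

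\bibitem{WolObt} S. Wolpert, \emph{On obtaining a positive line bundle from the Weil-Petersson class}, Amer. J. Math. 107 (1985).

\bibitem{WolHyp} S. Wolpert, \emph{The hyperbolic metric and the geometry of the universal curve}, J. Differential Geom. 31 (1990).

\bibitem{WolCus} S. Wolpert, \emph{Cusps and the family hyperbolic metric}, Duke Math. J. 138 (2007).

\bibitem{Xia} M. Xia, \emph{Non-pluripolar products on vector bundles and Chern-Weil formulae}, Math. Ann. (2024).

\end{thebibliography}

\end{document}
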